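\documentclass[11pt,fleqn]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Spec}{\mathit{Spec}}
\newcommand{\Impl}{\mathit{Impl}}
\newcommand{\STOP}{\mathit{STOP}}
\newcommand{\Thresh}{\mathit{Thresh}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\inp}{\mathit{inp}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mF}{\mathsf{F}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\Norm}{\textbf{\textup{SeqNorm}}}
\newcommand{\Sym}{\textbf{\textup{TypeSym}}}
\newcommand{\NoMix}{\textbf{\textup{NoMix}}}
\newcommand{\Rev}[1]{\textbf{\textup{RevPosConjEqT}}$_{#1}$}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\cond}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}

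\title{A short proof of type reduction\\ for systems with replicated components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A system built from copies of one component should meet its specification
however many copies there are. The type reduction theorems of Mazur and Lowe
help to establish this in CSP. Under suitable conditions, a refinement that
holds after all but $B$ component identities have been merged also holds
without the merging, provided that $B$ reaches a threshold computed from the
specification.

We prove both theorems, for traces and for stable failures, by one induction
on the length of a counterexample. The argument uses the standard semantic
clauses of CSP directly, with no auxiliary operational semantics and no
analysis of minimal refusal sets. It also gives slightly more. In the traces
model $B=1$ always suffices, and in the stable failures model the
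specification need not be divergence-free or have a finite alphabet.
\end{abstract}

\section{Introduction}

A model checker establishes correctness by exploring the states of a system.
In the process algebra CSP~\cite{Hoare,Roscoe}, the requirement is itself a
process, and the property checked is a refinement $\Spec\sqsubseteq\Impl$.
Many designs, however, describe a family of systems, with one member for each
set of component identities. We then have processes $\Spec(t)$ and $\Impl(t)$
with a type parameter~$t$, and wish to know whether
\begin{equation}\label{eq:goal}
\Spec(T)\sqsubseteq\Impl(T)
\end{equation}
for every instantiation $T=\{0,\dots,n-1\}$, $n\ge1$. Questions of this kind
are undecidable in general~\cite{AptKozen}, so one turns to abstractions, such
as counter abstraction~\cite{ML09,Mazur}. A finite abstraction can name only
finitely many identities, and has to merge the others.

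\begin{defi}
For $0\le B<\#T$, the \emph{$B$-collapsing function} $\phi$ maps $T$ onto
$\hat T=\{0,\dots,B\}$ by $\phi(v)=\min(v,B)$.
\end{defi}

\noindent
What the abstraction delivers is therefore
\begin{equation}\label{eq:collapsed}
\Spec(\hat T)\sqsubseteq\phi(\Impl(T)),
\end{equation}
where $\phi$ is applied to every identity that $\Impl(T)$ communicates. Mazur
and Lowe \cite[Theorems~6.5 and~6.13]{ML12} gave conditions under which
\eqref{eq:collapsed} implies~\eqref{eq:goal}, in the traces and stable failures
models respectively. Their proof introduces a semi-symbolic operational
semantics, translates it into a semantics with environments, and shows the
result congruent to the standard one. It continues with a series of uniqueness
results about symbolic traces and a separate structural induction for each
model. For failures it also determines the closure properties of a minimal
offending refusal set.

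Our aim is to reach the same theorems by a shorter route. We show that a
behaviour forbidden by the specification stays forbidden under any map of
identities that keeps a few chosen values apart from all others. Three choices
make this easy. First, we allow an arbitrary map between two types, so that
permuting, collapsing and changing the type of the specification become one
operation. Second, we show once, for both models, that a map which conceals a
violation must conceal it at a single prefix. Third, we describe a stable state
by the events it offers. Offers are mapped forwards by renaming, just as traces
are, and at most one missing event per symbolic event has to be protected.

Sections~\ref{sec:csp} and~\ref{sec:conditions} fix the language and the
hypotheses. Section~\ref{sec:semantics} lists the textbook semantic clauses,
which are the only facts that we import. The proof occupies
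Sections~\ref{sec:regularity} and~\ref{sec:reduction}, and
Section~\ref{sec:conclusions} discusses earlier work. Two brief appendices deal
with unguarded recursion and check that our thresholds never exceed those
of~\cite{ML12}.

\section{Introduction to CSP}\label{sec:csp}

An \emph{event} $c.v_1\ldots v_k$ consists of a channel and a value for each of
its fields. The channel fixes the number of fields and their types; those of
type $t$ are the \emph{$t$-fields}. We write $\Sigma_T$ for the set of events
whose $t$-fields lie in~$T$, and $\tau$ for the internal action.

\subsection{Syntax}

Implementations may use any CSP operator. Specifications follow the grammar
\[
P::=\STOP\mid\alpha\to P\mid P\mathbin\Box P\mid P\sqcap P\mid P\rhd P\mid
\cond bPP\mid X(a_1,\dots,a_n).
\]
The three binary operators are external, internal and sliding \emph{choice}.
In a \emph{prefix} $\alpha\to P$, the \emph{construct} $\alpha$ is a channel
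followed by fields. Each field is an output~$!a$, a deterministic input
$?x{:}D$, or a nondeterministic input $\$x{:}D$, for which the process itself
picks a value from the non-empty set~$D$. A \emph{call} $X(a_1,\dots,a_n)$,
$n\ge0$, \emph{unfolds} to the definition of $X$ with the arguments
substituted, avoiding capture.

By a \emph{term} we mean an expression of this grammar whose free variables all
have type~$t$. An \emph{environment over~$T$} is a function $\Gamma$ from the
variables of type $t$ to~$T$; we regard $T$ as part of~$\Gamma$. The
\emph{configuration} $(P,\Gamma)$ is the process obtained from the term $P$ by
putting $T$ for $t$ and $\Gamma(x)$ for each free~$x$. A specification has no
free variables, so $\Spec(T)=(\Spec,\Gamma)$ for every $\Gamma$ over~$T$.

\subsection{Denotational models and refinement}

We use two kinds of \emph{behaviour}, and write $R\models o$ when the process
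$R$ has the behaviour~$o$.
\begin{itemize}
\item $R\models\seq{e_1,\dots,e_n}$ if $R$ can perform these visible events in
order. This is a \emph{trace}.
\item $R\models\seq{e_1,\dots,e_n,A}$ if $R$ can perform $e_1,\dots,e_n$ and
reach a state in which $\tau$ is unavailable and every available event lies in
the set~$A$. This is the \emph{stable failure} whose refusal set is the
complement of~$A$.
\end{itemize}
The $\mT$-behaviours are the traces, and the $\mF$-behaviours are the
behaviours of both kinds. For $\mM\in\{\mT,\mF\}$, the refinement
$R\sqsubseteq_\mM R'$ holds when every $\mM$-behaviour of $R'$ is one of~$R$.
For processes instantiated at $T$ it is enough to consider behaviours
\emph{over~$T$}, in which $e_i\in\Sigma_T$ and $A\subseteq\Sigma_T$. We write
$e\cdot o$ for $o$ with the event $e$ put in front.

A function $f:T\to U$ between instantiations acts on the $t$-fields of events,
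and hence on sets of events and on behaviours. It turns $\Gamma$ into the
environment $f\Gamma=f\circ\Gamma$ over~$U$. The process $f(R)$ is $R$ with
each visible transition label $e$ replaced by~$f(e)$, so
\begin{equation}\label{eq:rename}
R\models o\quad\text{implies}\quad f(R)\models f(o).
\end{equation}

\subsection{Example}\label{sec:example}

Consider the specification
\[
\Spec(t)=\mathit{in}?x{:}t?y{:}t\to\mathit{out}!x!y\to\Spec(t).
\]
It forbids the trace $\seq{\mathit{in}.3.5,\ \mathit{out}.3.4}$. The
$1$-collapsing function conceals the error, because it produces the legal trace
$\seq{\mathit{in}.1.1,\ \mathit{out}.1.1}$. But a symmetric implementation that
makes this error also makes it with $5$ and $0$ exchanged. That trace collapses
to $\seq{\mathit{in}.1.0,\ \mathit{out}.1.1}$, which is still forbidden. Only
one value needed protection, although the construct has two outputs.

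\section{Conditions on processes}\label{sec:conditions}

All the conditions in this section are taken from~\cite{ML12}.

\subsection{The \Norm{} condition}

A specification is \emph{data independent} if it has no constants of type $t$
and uses $t$ only in the following ways: values are input from the whole
of~$t$, passed as arguments, output, and tested for equality or inequality in
guards. Thus each $t$-field of a construct is $!x$, $?x{:}t$ or $\$x{:}t$, and
no other field depends on $t$ or its values. Call a subterm of $P$
\emph{initial} if, with calls unfolded, it does not lie beneath a prefix.

\begin{defi}\label{def:norm}
A specification satisfies \Norm{} if\footnote{The original condition also
excludes some clashes of variable names, which do no harm here. Its recursive
formula for initial channels has no clause for conditionals, so we follow the
accompanying verbal definition. We use (iv) and~(v) only along the branches
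that guards actually select.}
\begin{enumerate}[(i)]
\item it follows the grammar above and is data independent;
\item each guard either involves only variables of type $t$ (a \emph{test
on~$t$}) or does not involve $t$;
\item each input variable of type $t$ occurs just once in its construct;
\item no channel is used by initial prefixes of both operands of a choice; and
\item no operand of a choice has an initial conditional that is a test on~$t$.
\end{enumerate}
\end{defi}

The stable failures model calls for one more restriction, which is
hypothesis~(iii) of \cite[Theorem~6.13]{ML12}. Examples~6.17 and~6.18 of that
paper show that it cannot be omitted.

\begin{defi}
A specification satisfies \NoMix{} if no construct has both a field $\$x{:}t$
and a deterministic input of any type.
\end{defi}

\subsection{Type symmetry}

\begin{defi}
$\Impl(t)$ satisfies \Sym{} if $\pi(\Impl(T))$ is bisimilar to $\Impl(T)$
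whenever $\pi$ is a permutation of an instantiation~$T$.
\end{defi}

\noindent
By~\eqref{eq:rename}, the behaviours of $\Impl(T)$ are then closed under
permutations of~$T$.

\subsection{Equality tests}

\begin{defi}
A specification satisfies \Rev{\mM} if, in each conditional $\cond bPQ$ that is
a test on~$t$, the guard $b$ is a conjunction of equalities, and
$Q\sqsubseteq_\mM P$ for every instantiation of $t$ and all values of the free
variables.
\end{defi}

\noindent
The conditions on a specification pass to all terms obtained from it by taking
subterms, unfolding calls and substituting for variables. From now on we
consider only such terms.

\section{Denotational semantics}\label{sec:semantics}

We first need some notation for prefixes, adapted from~\cite{ML12}. Given
$\alpha\to Q$, choose a permitted value for each input of $\alpha$ that is not
of type~$t$. Turn those inputs into outputs of the chosen values, and
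substitute the values in the rest of the prefix. If the result is
$\epsilon\to Q'$, we call $(\epsilon,Q')$ a \emph{step} of the prefix and
$\epsilon$ a \emph{symbolic event} of~$\alpha$. Steps do not depend on an
environment.

An event $e$ \emph{fits} $\epsilon$ if they have the same channel and the same
values outside the $t$-fields. For $\Gamma$ over~$T$, an event $e\in\Sigma_T$
is a \emph{$\Gamma$-instance} of $\epsilon$ (and of~$\alpha$) if it fits
$\epsilon$ and has the value $\Gamma(x)$ in each $t$-field where $\epsilon$
has~$!x$. In that case $\Gamma[e/\epsilon]$ is $\Gamma$ updated so that each
input variable of $\epsilon$ takes the corresponding value in~$e$.

In this notation the usual clauses for traces and stable
failures~\cite[Chapter~8]{Roscoe} read as follows. Every configuration has the
behaviour~$\seq{}$. For prefixes:
\begin{enumerate}[(P1)]
\item $(\alpha\to Q,\Gamma)\models e\cdot o$ if and only if, for some step
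$(\epsilon,Q')$, the event $e$ is a $\Gamma$-instance of $\epsilon$ and
$(Q',\Gamma[e/\epsilon])\models o$.
\item $(\alpha\to Q,\Gamma)\models\seq A$ if and only if values can be chosen
for the $\$$-fields of $\alpha$ so that every $\Gamma$-instance of $\alpha$
carrying these values lies in~$A$.
\end{enumerate}
For the other terms the environment $\Gamma$ stays fixed:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Term & has $e\cdot o$ exactly when & has $\seq A$ exactly when\\
\hline\hline
$\STOP$ & never & always\\
$P\mathbin\Box Q$ & $P$ or $Q$ does & $P$ and $Q$ do\\
$P\sqcap Q$ & $P$ or $Q$ does & $P$ or $Q$ does\\
$P\rhd Q$ & $P$ or $Q$ does & $Q$ does\\
conditional & the branch $\Gamma$ selects does & the branch $\Gamma$ selects does\\
call & its unfolding does & its unfolding does\\
\hline
\end{tabular}
\end{center}
In both models recursion denotes the least fixed point under inclusion. Hence
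every true statement $(P,\Gamma)\models o$ has a finite derivation from these
clauses.

The \emph{children} of a term under $\Gamma$ are the two operands of a choice,
the selected branch of a conditional, or the unfolding of a call. Prefixes and
$\STOP$ have none. A prefix is \emph{exposed} in $(P,\Gamma)$ if it is reached
from $P$ by passing to a child zero or more times. We write
$P\step\epsilon_\Gamma P'$ if $(\epsilon,P')$ is a step of such a prefix. By
the middle column of the table, a behaviour $e\cdot o$ of an exposed prefix is
also a behaviour of $(P,\Gamma)$.

\section{Regularity results}\label{sec:regularity}

Throughout this section the specification satisfies \Norm{} and \Rev{\mM}, the
environment $\Gamma$ is over~$T$, and $f:T\to U$ is any function between
instantiations. We draw one immediate consequence from each condition, and then
show that a violation can be concealed only at a prefix.

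\begin{lem}\label{lem:unique}
Given $P$, $\Gamma$ and an event $e$, there is at most one step
$P\step\epsilon_\Gamma P'$ such that $e$ fits~$\epsilon$.
\end{lem}

\begin{proof}
Two different routes from $P$ to exposed prefixes part at a choice, so they end
at different channels by Definition~\ref{def:norm}(iv). Within one prefix, the
values that determine the step can be read off from~$e$.
\end{proof}

\begin{lem}\label{lem:branch}
Let $Q$ and $Q'$ be the branches of a conditional selected by $\Gamma$ and
$f\Gamma$ respectively. Then $(Q,\Delta)\sqsubseteq_\mM(Q',\Delta)$ for every
environment~$\Delta$.
\end{lem}

\begin{proof}
If the branches differ, the guard is a conjunction of equalities on~$t$. Since
$f$ preserves equalities, $Q$ is the \textbf{else} branch and $Q'$ is the
\textbf{then} branch. Now apply \Rev{\mM}.
\end{proof}

Say that $f$ \emph{masks} $o$ at $(P,\Gamma)$ if $(P,\Gamma)\not\models o$ but
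$(P,f\Gamma)\models f(o)$.

\begin{prop}\label{prop:local}
If $f$ masks an $\mM$-behaviour $o$ at $(P,\Gamma)$, then it masks $o$ at
$(Q,\Gamma)$ for some prefix $Q$ exposed in $(P,\Gamma)$.
\end{prop}

\begin{proof}
Call a term $R$ \emph{bad} if $f$ masks $o$ at $(R,\Gamma)$. We have
$o\ne\seq{}$, and the same column of the table applies to $o$ and to~$f(o)$.
In particular $\STOP$ is not bad. We claim that a bad term $R$ other than a
prefix has a bad child under~$\Gamma$.

If $R$ is a choice or a call, its entry in that column is a conjunction or
disjunction over some of its children. The entry is true for $f\Gamma$
and~$f(o)$, and false for $\Gamma$ and~$o$. So the same holds of one of those
children.

If $R$ is a conditional, let $Q$ and $Q'$ be as in Lemma~\ref{lem:branch}. Then
$(Q,\Gamma)\not\models o$ and $(Q',f\Gamma)\models f(o)$. The lemma gives
$(Q,f\Gamma)\models f(o)$, so $Q$ is bad.

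Starting from $P$, we can therefore descend through bad children until we meet
a prefix. If all recursion is guarded by prefixes, every descent is finite.
Appendix~\ref{app:regularity} shows that a finite descent exists in general.
\end{proof}

\section{Type reduction theory}\label{sec:reduction}

Fix a specification and an instantiation~$T$. The \emph{reachable}
configurations are generated as follows. Each $(\Spec,\Gamma)$ with $\Gamma$
over $T$ is reachable. If $(P,\Gamma)$ is reachable,
$P\step\epsilon_\Gamma P'$, and $e$ is a $\Gamma$-instance of~$\epsilon$, then
$(P',\Gamma[e/\epsilon])$ is reachable.

\begin{defi}
Let $E(P,\Gamma)$ be the set of those $\epsilon$ with
$P\step\epsilon_\Gamma P'$ for some~$P'$, and put
\begin{align*}
\Out(P,\Gamma)&=\{\Gamma(x)\mid\text{some $\epsilon\in E(P,\Gamma)$ has a
  $t$-field $!x$}\},\\
\inp(P,\Gamma)&=\textstyle\sum_{\epsilon\in E(P,\Gamma)}
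  (\text{the number of fields $?x{:}t$ in $\epsilon$}).
\end{align*}
The \emph{thresholds} are the following suprema over reachable configurations:
\[
K_\mT=\sup\,\min\bigl(1,\#\Out(P,\Gamma)\bigr),\qquad
K_\mF=\sup\,\bigl(\#\Out(P,\Gamma)+\inp(P,\Gamma)\bigr).
\]
\end{defi}

\noindent
Note that $K_\mT\le1$ and $K_\mT\le K_\mF$.

\subsection{Preserving a violation}

A function $f:T\to U$ \emph{isolates} a set $S\subseteq T$ if $f(v)=f(s)$
implies $v=s$, for all $v\in T$ and $s\in S$.

\begin{prop}\label{prop:separate}
Suppose that
\begin{enumerate}[\upshape(i)]
\item $\Spec(t)$ satisfies \Norm{} and \Rev{\mM}, and also \NoMix{} if
$\mM=\mF$;
\item $(P,\Gamma)$ is reachable; and
\item $o$ is an $\mM$-behaviour over $T$ with $(P,\Gamma)\not\models o$.
\end{enumerate}
Then there is a set $S\subseteq T$ with $\#S\le K_\mM$ such that
$(P,f\Gamma)\not\models f(o)$ for every $f$ that isolates~$S$.
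\end{prop}

\begin{proof}
We use induction on the length of~$o$, which is non-empty by~(iii). By
Proposition~\ref{prop:local}, it suffices to choose $S$ so that no $f$
isolating $S$ masks $o$ at a prefix exposed in $(P,\Gamma)$.

\medskip\noindent\textit{Case 1: $o=e\cdot o'$.}
By (P1), masking at an exposed prefix requires a step
$P\step\epsilon_\Gamma P'$ such that
\begin{equation}\label{eq:need}
f(e)\text{ is an $f\Gamma$-instance of }\epsilon
\quad\text{and}\quad
\bigl(P',(f\Gamma)[f(e)/\epsilon]\bigr)\models f(o').
\end{equation}
Since $f$ changes only $t$-fields, $e$ must fit~$\epsilon$. By
Lemma~\ref{lem:unique} there is at most one such step, and it does not depend
on~$f$. If there is none, take $S=\emptyset$. Otherwise there are two
possibilities.
\begin{itemize}
\item The event $e$ is not a $\Gamma$-instance of~$\epsilon$. Then in some
$t$-field $\epsilon$ has $!x$ while $e$ has a value $v\ne\Gamma(x)$. Take
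$S=\{\Gamma(x)\}$; here $K_\mM\ge1$ because $\Gamma(x)\in\Out(P,\Gamma)$. If
$f$ isolates~$S$, then $f(v)\ne f(\Gamma(x))$, so the first half
of~\eqref{eq:need} fails.
\item The event $e$ is a $\Gamma$-instance of~$\epsilon$. Put
$\Gamma'=\Gamma[e/\epsilon]$. Then $(P',\Gamma')$ is reachable, and it does not
have~$o'$, since otherwise $(P,\Gamma)$ would have~$o$. Take the set $S$ that
the inductive hypothesis gives for $(P',\Gamma')$ and~$o'$. As
$(f\Gamma)[f(e)/\epsilon]=f\Gamma'$, the second half of~\eqref{eq:need} fails
whenever $f$ isolates~$S$.
\end{itemize}

\noindent\textit{Case 2: $o=\seq A$, so that $\mM=\mF$.}
For each $\epsilon\in E(P,\Gamma)$ that has no $\$$-field and has a
$\Gamma$-instance outside~$A$, pick one such instance~$w_\epsilon$. Let $S$
consist of $\Out(P,\Gamma)$ and the values of each $w_\epsilon$ in the
$?$-fields of~$\epsilon$. Then $\#S\le K_\mF$, and $S$ contains every value of
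type $t$ in every~$w_\epsilon$.

Let $f$ isolate~$S$, and let $\alpha\to Q$ be an exposed prefix with
$(\alpha\to Q,f\Gamma)\models\seq{f(A)}$. Fix values for the $\$$-fields of
$\alpha$ that witness this in~(P2). We must show that
$(\alpha\to Q,\Gamma)\models\seq A$.
\begin{itemize}
\item Suppose $\alpha$ has no $\$$-field of type~$t$. We claim that the same
values serve under~$\Gamma$. If not, some symbolic event $\epsilon$ of $\alpha$
carrying these values has a $\Gamma$-instance outside~$A$, so $w_\epsilon$ is
defined. Now $f(w_\epsilon)$ is an $f\Gamma$-instance of $\alpha$ carrying the
fixed values, so $f(w_\epsilon)=f(a)$ for some $a\in A$. Since $f$
isolates~$S$, this gives $w_\epsilon=a\in A$, a contradiction.
\item Suppose $\alpha$ has a $\$$-field of type~$t$. By \NoMix{} it has no
$?$-field, so each choice of values for its $\$$-fields leaves exactly one
instance. The $f\Gamma$-instance left by the fixed values is $f(a)$ for some
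$a\in A$. Since $f$ isolates $\Out(P,\Gamma)$, the event $a$ is a
$\Gamma$-instance of~$\alpha$. Choosing the values of $a$ for the $\$$-fields
satisfies~(P2).\qedhere
\end{itemize}
\end{proof}

\subsection{Threshold results for the traces and stable failures models}

In both theorems below, $\#T\ge B+1$ and $\phi:T\to\hat T$ is the
$B$-collapsing function.

\begin{thm}[Type reduction for traces]\label{thm:traces}
Suppose that
\begin{enumerate}[\upshape(i)]
\item $\Spec(t)$ satisfies \Norm{} and \Rev{\mT};
\item $\Impl(t)$ satisfies \Sym; and
\item $B\ge K_\mT$, which holds in particular if $B\ge1$.
\end{enumerate}
Then $\Spec(\hat T)\sqsubseteq_\mT\phi(\Impl(T))$ implies
$\Spec(T)\sqsubseteq_\mT\Impl(T)$.
\end{thm}

\begin{thm}[Type reduction for stable failures]\label{thm:failures}
Suppose that
\begin{enumerate}[\upshape(i)]
\item $\Spec(t)$ satisfies \Norm, \Rev{\mF} and \NoMix;
\item $\Impl(t)$ satisfies \Sym; and
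\item $B\ge K_\mF$.
\end{enumerate}
Then $\Spec(\hat T)\sqsubseteq_\mF\phi(\Impl(T))$ implies
$\Spec(T)\sqsubseteq_\mF\Impl(T)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:traces} and~\ref{thm:failures}]
Let $\mM$ be the model in question, and suppose that $\Impl(T)$ has an
$\mM$-behaviour $o$ over $T$ that $\Spec(T)$ lacks. Apply
Proposition~\ref{prop:separate} to $(\Spec,\Gamma)$, for any $\Gamma$ over~$T$,
to obtain a set $S$ with $\#S\le B$. Let $\pi$ be a permutation of $T$ that
maps $S$ into $\{0,\dots,B-1\}$. Then $f=\phi\circ\pi:T\to\hat T$ isolates~$S$,
so $\Spec(\hat T)=(\Spec,f\Gamma)$ lacks~$f(o)$. On the other hand,
$\Impl(T)\models\pi(o)$ by \Sym, and so $\phi(\Impl(T))\models f(o)$
by~\eqref{eq:rename}. Hence
$\Spec(\hat T)\not\sqsubseteq_\mM\phi(\Impl(T))$.
\end{proof}

Mazur and Lowe state their theorems with thresholds $\Thresh_\mT$ for traces
and $\Thresh$ for failures. Appendix~\ref{app:thresholds} recalls the
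definitions and proves the following.

\begin{prop}\label{prop:compare}
$K_\mT\le\Thresh_\mT$ and $K_\mF\le\Thresh$.
\end{prop}

\noindent
Theorems~\ref{thm:traces} and~\ref{thm:failures} therefore contain Theorems~6.5
and~6.13 of~\cite{ML12}. The next two examples show that the constant $1$ for
traces cannot be lowered, and that no constant works for failures.

\begin{example}
The specification of Section~\ref{sec:example} has $\Thresh_\mT=2$ and
$K_\mT=1$. Let
\[
\Impl(t)=\mathit{in}?x{:}t?y{:}t\to\mathit{out}?u{:}t?v{:}t\to\Impl(t).
\]
With $B=0$ and $\#T\ge2$, \eqref{eq:collapsed} holds in the traces model and
\eqref{eq:goal} does not.
\end{example}

\begin{example}
Let $\Spec(t)=c?x_1{:}t\ldots?x_k{:}t\to\STOP$ with $k\ge1$, so that
$K_\mF=k$. For $\#T>k$, let $\Impl(T)$ internally choose a tuple $w$ of $k$
distinct identities, offer every event on $c$ except~$c.w$, and then stop. This
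process is symmetric, and it violates the specification by refusing~$c.w$. Now
take $B=k-1$. Some entry of $w$ is at least~$B$, and replacing it by another
such value gives an offered event with the same image as~$c.w$. Thus
$\phi(\Impl(T))$ initially refuses no event on $c$ over~$\hat T$, and
\eqref{eq:collapsed} holds in the stable failures model.
\end{example}

\section{Conclusions}\label{sec:conclusions}

Type reduction rests on the fact that a violation of a normal specification has
a small witness. For a trace, the witness is at most one expected output value.
For a failure, it consists of the current output values and at most one missing
event for each available symbolic event. Symmetry moves the witness into the
part of the type that is not collapsed. In particular, an abstraction used for
traces refinement may work with a type of size two, and no threshold has to be
computed for soundness. A larger $B$ may still be useful, since the implication
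from \eqref{eq:collapsed} to~\eqref{eq:goal} need not reverse.

\subsection{Related work}

The theorems and their hypotheses are due to Mazur and Lowe~\cite{ML12}, who
refer to Mazur's thesis~\cite{Mazur} for some cases of their inductions. We
know of no other proof. We have kept several of their ideas: symbolic events
and their instances, the observation behind Lemma~\ref{lem:branch}, the
counting of outputs and deterministic inputs, and the final permutation that
moves the significant values below~$B$. What is different here is the way those
values are found and shown to be sufficient, in Propositions~\ref{prop:local}
and~\ref{prop:separate}.

Detecting an error by following one value and merging the others is an older
idea. Reductions to small data types go back to Wolper's work on data
independence~\cite{Wolper}. In CSP, Lazi\'c's theory~\cite{Lazic} (see also
\cite[Section~15.2]{Roscoe}) is the source of the normality condition, and
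shows that a type of size two suffices for normal specifications when there
are no equality tests. It requires the implementation to be data independent
too, which excludes parallel composition indexed over~$t$. Roscoe and
Broadfoot~\cite{RoscoeBroadfoot} apply non-injective maps to processes whose
tests are positive conjunctions of equalities. In hardware verification,
McMillan~\cite{McMillan} combines case splitting and symmetry with a data type
reduction that retains a few values and represents the rest by a single one.

\subsection{Future work}

The bound $K_\mF$ is attained for some specifications, but we have not
determined the least sound value of $B$ for each one. Like~\cite{ML12}, we have
also left aside the failures/divergences model.

\appendix

\section{Proofs for Section~\ref{sec:regularity}}\label{app:regularity}

Here we complete the proof of Proposition~\ref{prop:local} for specifications
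with unguarded recursion. The assumptions are those of
Section~\ref{sec:regularity}.

\begin{lem}\label{lem:alive}
If $(P,f\Gamma)$ has a non-empty $\mM$-behaviour, then so does $(P,\Gamma)$.
\end{lem}

\begin{proof}
We prove two statements by induction on derivations. If
$(P,f\Gamma)\models e\cdot o$, then $(P,\Gamma)$ has a trace of length one. If
$\mM=\mF$ and $(P,f\Gamma)\models\seq A$, then
$(P,\Gamma)\models\seq{\Sigma_T}$. Both are clear for $\STOP$ and for prefixes,
since every symbolic event has a $\Gamma$-instance. For choices and calls they
follow from the table and the inductive hypothesis. For a conditional, apply
the inductive hypothesis to the branch selected by~$f\Gamma$, and then use
Lemma~\ref{lem:branch} with $\Delta=\Gamma$.
\end{proof}

\begin{proof}[Termination of the descent in Proposition~\ref{prop:local}]
Suppose that the descent never meets a prefix or a choice. Then it is an
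infinite chain of conditionals and calls, each the only child of its
predecessor, so no finite derivation gives $(P,\Gamma)$ a non-empty behaviour.
As $(P,f\Gamma)\models f(o)$, this contradicts Lemma~\ref{lem:alive}.

It remains to treat a descent that meets a bad choice~$R$. By
Definition~\ref{def:norm}(v) it meets no test on $t$ from there on, so $\Gamma$
and $f\Gamma$ select the same branches. Fix a derivation of
$(R,f\Gamma)\models f(o)$. At each stage we can take the bad child from among
the premises in this derivation: if all the premises held for $\Gamma$ and~$o$
as well, then so would the conclusion. The derivation is finite, so this
descent ends, necessarily at a prefix.
\end{proof}

\section{Proofs for Section~\ref{sec:reduction}}\label{app:thresholds}

The thresholds of~\cite{ML12} are expressed through a transition system on
terms \cite[Section~4.3]{ML12}. Its labels are $\tau$, tests on $t$ and their
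negations, and symbolic events. Its rules are as follows.
\begin{itemize}
\item A prefix with a step $(\epsilon,Q')$ moves to $Q'$ with label~$\epsilon$,
after one $\tau$ if it has nondeterministic inputs of types other than~$t$.
\item There is a $\tau$ from a call to its unfolding, from $P\sqcap Q$ to each
operand, and from $P\rhd Q$ to~$Q$.
\item Either operand of $\Box$, and the left operand of $\rhd$, may move. A
symbolic event resolves the choice, while other labels leave it in place.
\item A conditional whose guard $b$ is a test on $t$ moves to its two branches
with labels $b$ and~$\neg b$. Any other conditional has the moves of its
selected branch.
\end{itemize}
A \emph{symbolic trace} is the sequence of labels along a path from~$\Spec$.
Call a sequence \emph{$\Gamma$-silent} if it consists of $\tau$s and of
conditions true under~$\Gamma$. Let $E^*(\sigma,\Gamma)$ be the set of symbolic
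events $\epsilon$ such that $\sigma\rho\epsilon$ is a symbolic trace for some
$\Gamma$-silent~$\rho$.

To obtain $\Thresh_\mT$, group together the symbolic traces that end in a
symbolic event and whose sequences of symbolic events agree outside the
$t$-fields. For each group, count the positions at which the last event of some
member has an output of type~$t$, and take the maximum. The threshold $\Thresh$
is the maximum of $\Thresh_\mT$ and the numbers
\[
\#\{x\mid\text{some $\epsilon\in E^*(\sigma,\Gamma)$ has a $t$-field $!x$}\}
+\sum_{\epsilon\in E^*(\sigma,\Gamma)}\#\{\text{fields $?x{:}t$ of $\epsilon$}\},
\]
where $\Gamma$ ranges over environments over~$T$, and $\sigma$ over symbolic
traces that are empty or end in a symbolic event.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
If $P\step\epsilon_\Gamma P'$, then there is a path from $P$ to $P'$ labelled
$\rho\epsilon$ with $\rho$ a $\Gamma$-silent sequence. Indeed, the first rule
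gives such a path from the exposed prefix, and the other rules lift it from
each child to its parent. It follows by induction that, for every reachable
$(P,\Gamma)$, some symbolic trace $\sigma$ leads to $P$ and is empty or ends in
a symbolic event. For this $\sigma$ we have
$E(P,\Gamma)\subseteq E^*(\sigma,\Gamma)$. Hence
$\#\Out(P,\Gamma)+\inp(P,\Gamma)\le\Thresh$. Moreover, if $\Out(P,\Gamma)$ is
non-empty, then some symbolic trace ends in an event with an output of
type~$t$, so $\Thresh_\mT\ge1$.
\end{proof}

\end{document}
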